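\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Discrete groups without Haagerup radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a countable group need not have a largest normal subgroup with the Haagerup property. This answers a question of Jiang and Skalski. In fact, an acylindrically hyperbolic group has such a subgroup only if it has the Haagerup property itself. We also decide the existence of this subgroup for a family of two-sided wreath products. In particular, $H\wr_G(G\times G)$ has the Haagerup property if $H$ has it and $G$ acts metrically properly on a CAT(0) cube complex.
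\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of U. Haagerup on free groups \cite{Ha}, the Haagerup property has been studied as a weak form of amenability, both for groups and for operator algebras. A recurring problem is to find which permanence properties of amenability it shares; see \cite{CCJJV}. Our concern is the analogue of the amenable radical.

Every group has a largest amenable normal subgroup, because amenability is stable under extensions and directed unions. The Haagerup property is not stable under extensions, so this argument is unavailable for it. Y. Jiang and A. Skalski \cite{JS} asked whether every countable group nevertheless has a largest normal subgroup with the Haagerup property, which they called the \emph{Haagerup radical}. They showed that it exists for $SL_3(\Z)$ and $\Z^2\rtimes SL_2(\Z)$. A. Valette restated the question in \cite[\S 4]{Va}, and found the radical for the groups $\Z^{n+1}\rtimes GL_2(\Z)$.

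Jiang and Skalski also singled out a test case \cite[Question 2.11]{JS}. Let $G$ and $H$ have the Haagerup property, and let $G\times G$ act on $G$ by left and right translations. By the theorem of Cornulier--Stalder--Valette \cite{CSV}, the wreath product $H\wr_G(G\times G)$ is generated by two normal subgroups with the Haagerup property. So it has a radical exactly when it has the Haagerup property.

We answer the first question in the negative, and show that the failure is common. Among acylindrically hyperbolic groups, the radical exists only in the trivial case where the whole group has the Haagerup property. For instance, no infinite hyperbolic Kazhdan group has one. For the test case our answer is positive but partial: we prove the Haagerup property when $G$ acts metrically properly on a CAT(0) cube complex, and we do not decide the case of general $G$. The test case belongs to a family of wreath products indexed by the quotients $Q$ of $G$. For such $G$, we show that the radical exists if and only if $Q$ has the Haagerup property.

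The two parts use different methods. The first starts from the fact that large powers of suitable elements have free normal closure. This is due to T. Delzant \cite{De} for hyperbolic groups and to Dahmani--Guirardel--Osin \cite{DGO} in general. We apply it to two coprime exponents. In the second part we replace the lifting of walls in \cite{CSV} by random subsets whose laws are almost invariant. The new step is to obtain invariance on the left and on the right at once, by comparing two independent sparse samples of the walls. The obstruction coming from $Q$ is that of Chifan--Ioana \cite{CI}.

The plan of the paper is the following. In \S\ref{sec:pre} we fix terminology and state the two main theorems. In \S\ref{sec:ah} we quote the results on acylindrically hyperbolic groups that we need. In \S\ref{sec:free} we prove the first theorem, after giving an elementary counterexample that does not depend on \S\ref{sec:ah}. In \S\ref{sec:random} we construct the random subsets, and in \S\ref{sec:wreath} we apply them to wreath products.

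\section{Preliminaries on Haagerup radicals}\label{sec:pre}

All groups are countable and discrete, except for Pontryagin duals. For the facts in this section we refer to \cite{CCJJV}.

A group $G$ has the \emph{Haagerup property} if there are positive definite functions $\varphi_n\in c_0(G)$ with $\varphi_n(e)=1$ and $\varphi_n\to1$ pointwise. Equivalently, there is a proper conditionally negative definite function $\psi:G\to[0,\infty)$. For brevity we then call $G$ a Haagerup group. We use the following facts.
\begin{itemize}
\item Free groups are Haagerup, and infinite Kazhdan groups are not.
\item Subgroups, finite direct products and increasing unions of Haagerup groups are Haagerup.
\item If $G/K$ is Haagerup and $K$ is finite, then $G$ is Haagerup.
\end{itemize}

\begin{df}
$(1)$ A Haagerup radical of $G$ is a normal Haagerup subgroup which contains every normal Haagerup subgroup of $G$.\\
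$(2)$ We say that $G$ has property PW if it acts on a countable set $I$ with a subset $A\subset I$ such that
\[
\ell(g):=|A\triangle gA|
\]
is finite for every $g\in G$, and $\ell$ is a proper function on $G$.
\end{df}

By Zorn's lemma, each normal Haagerup subgroup lies in a maximal one. Hence a radical exists if and only if there is only one maximal normal Haagerup subgroup. The following consequence of the definition will be used repeatedly.

\medskip

\noindent
$(*)$ \emph{If $G$ is generated by normal Haagerup subgroups, then $G$ has a Haagerup radical if and only if $G$ is Haagerup.}

\medskip

Property PW is equivalent to the existence of a metrically proper action on a CAT(0) cube complex with its combinatorial metric; see \cite{Co}. No bound on the dimension is required. It holds for free groups, finitely generated Coxeter groups and Thompson's groups. It implies the Haagerup property, since $\ell$ is conditionally negative definite.

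Our first theorem answers the question of Jiang and Skalski. The definition of acylindrical hyperbolicity is recalled in \S\ref{sec:ah}.

\begin{thm}\label{thm:ah}
Let $G$ be an acylindrically hyperbolic group.\\
$(1)$ If $G$ is finitely generated and has no non-trivial finite normal subgroup, then there are free normal subgroups $N_1,N_2,\ldots$ of $G$ such that $N_iN_j=G$ whenever $i\neq j$.\\
$(2)$ $G$ has a Haagerup radical if and only if $G$ is Haagerup.
\end{thm}

Let a group $\Lambda$ act on a countable set $X$, and let $H$ be a group. We write $H^{(X)}$ for the group of finitely supported maps $X\to H$, and $H\wr_X\Lambda=H^{(X)}\rtimes\Lambda$. Thus
\[
(f,\lambda)(f',\lambda')=(f\cdot\lambda f',\lambda\lambda'),\qquad
(\lambda f')(x)=f'(\lambda^{-1}x).
\]

Let $G\to Q$, $g\mapsto\bar g$, be a surjective homomorphism. We let $G\times G$ act on $X=G\times Q$ by
\[
(a,b)\cdot(x,q)=(axb^{-1},\bar bq),
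\]
and put
\[
W(H,G,Q):=H\wr_X(G\times G).
\]
For trivial $Q$, this is the group $H\wr_G(G\times G)$ of \cite[Question 2.11]{JS}.

\begin{thm}\label{thm:wreath}
Let $G$ have property PW, let $Q$ be a quotient of $G$, and let $H$ be a non-trivial Haagerup group. Then $W=W(H,G,Q)$ is the product of two normal Haagerup subgroups whose intersection is $H^{(X)}$. Moreover, the following conditions are equivalent.\\
$(1)$ $W$ has a Haagerup radical.\\
$(2)$ $W$ is Haagerup.\\
$(3)$ $Q$ is Haagerup.
\end{thm}

Take $H=\Z/2\Z$, $Q=SL_3(\Z)$, and $G$ free of finite rank. Then $W$ is a finitely generated group without a Haagerup radical, and the two normal subgroups have abelian intersection.

Theorem \ref{thm:ah} is proved in \S\ref{sec:free}, and Theorem \ref{thm:wreath} in \S\ref{sec:wreath}.

\section{Preparation on acylindrically hyperbolic groups}\label{sec:ah}

An isometric action of $G$ on a metric space is \emph{acylindrical} if, for every $r>0$, there are $L,n>0$ with the following property: given two points at distance at least $L$, at most $n$ elements of $G$ move both by at most $r$. A group $G$ is \emph{acylindrically hyperbolic} if it has a hyperbolic Cayley graph, with respect to a possibly infinite generating set, whose boundary has more than two points and on which $G$ acts acylindrically \cite{Os}. Non-elementary hyperbolic groups are examples.

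Fix such a group and such a Cayley graph. Every loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$ \cite[Lemma 6.5]{DGO}. By uniqueness,
\begin{equation}\label{eq:E}
E(xg^ax^{-1})=xE(g)x^{-1},\qquad x\in G,\quad a\in\Z\setminus\{0\}.
\end{equation}
We call $g$ \emph{special} if it is loxodromic and $E(g)=\langle g\rangle$. Two loxodromic elements are \emph{commensurable} if a non-zero power of one is conjugate to a non-zero power of the other.

The first statement below is contained in \cite[Theorem 6.14]{DGO} and \cite[Lemma 5.10]{Hu}. The second is a case of \cite[Proposition 5.14]{AMS}.

\begin{thm}\label{thm:special}
Let $G$ be acylindrically hyperbolic.\\
$(1)$ $G$ has a largest finite normal subgroup $K(G)$, and $G/K(G)$ is acylindrically hyperbolic.\\
$(2)$ If $K(G)$ is trivial, then $G$ is generated by its special elements.
\end{thm}

By \cite[Theorem 6.8]{DGO}, the groups $E(g_1),\ldots,E(g_k)$ form a hyperbolically embedded family whenever $g_1,\ldots,g_k$ are pairwise non-commensurable loxodromic elements. The Dehn filling theorem \cite[Theorem 7.19]{DGO}, applied to this family, gives the following.

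\begin{thm}\label{thm:filling}
Let $g_1,\ldots,g_k$ be pairwise non-commensurable special elements of an acylindrically hyperbolic group $G$. For all sufficiently large $n$, the normal closure of $\{g_1^n,\ldots,g_k^n\}$ is a free product of conjugates of the groups $\langle g_i^n\rangle$. In particular, it is free.
\end{thm}

\section{Products of free normal subgroups}\label{sec:free}

The first lemma already gives a group without a radical, and uses only the Kurosh subgroup theorem.

\begin{lem}\label{lem:freeproduct}
Let $\Gamma$ be a quotient of a free group $F$. Then $\Gamma*F$ is the product of two free normal subgroups.
\end{lem}
\textbf{Proof.}
Let $\pi:F\to\Gamma$ be the quotient map. Define homomorphisms $r_1,r_2:\Gamma*F\to\Gamma$ by
\[
r_1(\gamma)=r_2(\gamma)=\gamma,\qquad r_1(f)=e,\qquad r_2(f)=\pi(f)
\]
for $\gamma\in\Gamma$ and $f\in F$. Put $N_i=\Ker r_i$. Each $N_i$ meets every conjugate of $\Gamma$ trivially. By the Kurosh theorem, it is a free product of a free group and subgroups of conjugates of $F$. Hence it is free.

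For $f\in F$, we have $f\in N_1$ and $f^{-1}\pi(f)\in N_2$. So the subgroup $N_1N_2$ contains both $F$ and $\Gamma$.
\hfill$\Box$

\medskip

By $(*)$, the group $\Gamma*F$ has no Haagerup radical if $\Gamma$ is not Haagerup. With $\Gamma=SL_3(\Z)$ and $F$ of finite rank, we get a finitely presented example. We now turn to the general case.

\begin{lem}\label{lem:coprime}
Let $G$ be acylindrically hyperbolic, and let $N$ be the normal closure of a non-empty finite set $S$ of special elements. Then there are free normal subgroups $N_1,N_2,\ldots$ of $G$ such that $N_iN_j=N$ whenever $i\neq j$.
\end{lem}
\textbf{Proof.}
Suppose that two distinct elements $g,h\in S$ are commensurable, say $xg^ax^{-1}=h^b$ with $a,b\neq0$. By (\ref{eq:E}),
\[
x\langle g\rangle x^{-1}=xE(g)x^{-1}=E(h)=\langle h\rangle .
\]
Thus we can remove $h$ from $S$ without changing $N$. After finitely many such steps, the elements of $S$ are pairwise non-commensurable.

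Choose distinct primes $p_1,p_2,\ldots$ large enough for Theorem \ref{thm:filling}. Let $N_i$ be the normal closure of $\{g^{p_i}\mid g\in S\}$. It is free and contained in $N$. If $i\neq j$ and $g\in S$, the normal subgroup $N_iN_j$ contains $g^{p_i}$ and $g^{p_j}$, and therefore $g$. Hence $N_iN_j=N$.
\hfill$\Box$

\medskip

\noindent
\textbf{Proof of Theorem \ref{thm:ah}.}
(1) By Theorem \ref{thm:special}(2), $G$ is generated by special elements. Since $G$ is finitely generated, finitely many of them suffice. Now apply Lemma \ref{lem:coprime}.

(2) The group $G_0=G/K(G)$ is acylindrically hyperbolic, and $K(G_0)$ is trivial. By Lemma \ref{lem:coprime}, each special element of $G_0$ lies in a product of two free normal subgroups. Hence $G_0$ is generated by its free normal subgroups, by Theorem \ref{thm:special}(2). Their preimages in $G$ are normal and generate $G$. They are Haagerup because $K(G)$ is finite. The assertion follows from $(*)$.
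\hfill$\Box$

\medskip

\noindent
\textbf{Remark.}
Let $G$ be as in Theorem \ref{thm:ah}(1), and suppose it is not Haagerup. An example is a torsion-free uniform lattice in $Sp(n,1)$, $n\geq2$. No Haagerup subgroup contains two of the $N_i$. Therefore $G$ has infinitely many maximal normal Haagerup subgroups.

\section{Almost invariant random subsets}\label{sec:random}

For a countable set $X$, we identify the set of subsets of $X$ with $\{0,1\}^X$. The norm of a measure is its total variation norm. We use the following standard estimate: if two random variables differ with probability at most $\varepsilon$, then their laws are at distance at most $2\varepsilon$.

\begin{df}\label{df:adm}
Let $\Lambda$ act on $X$. A sequence $(\mu_n)$ of Borel probability measures on $\{0,1\}^X$ is admissible if, with $p_n(x):=\mu_n(\{K\mid x\in K\})$, we have
\begin{align*}
\mathrm{(A1)}&\quad \lim_n\|\lambda\mu_n-\mu_n\|=0\ \text{ for every }\lambda\in\Lambda,\\
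\mathrm{(A2)}&\quad \lim_n p_n(x)=1\ \text{ for every }x\in X,\\
\mathrm{(A3)}&\quad p_n\in c_0(X)\ \text{ for every }n.
\end{align*}
An action is admissible if it has an admissible sequence.
\end{df}

\begin{lem}\label{lem:product}
$(1)$ Trivial actions are admissible.\\
$(2)$ An admissible action remains admissible when it is composed with a group homomorphism.\\
$(3)$ If the actions of $\Lambda$ on $X$ and $X'$ are admissible, then so is the diagonal action on $X\times X'$.
\end{lem}
\textbf{Proof.}
For (1), take the point masses at an increasing sequence of finite sets with union $X$. Statement (2) is immediate.

For (3), let $(\mu_n)$ and $(\mu_n')$ be admissible. Push $\mu_n\otimes\mu_n'$ forward by the equivariant map $(K,K')\mapsto K\times K'$. Condition (A1) follows from
\[
\|\lambda\mu_n\otimes\lambda\mu_n'-\mu_n\otimes\mu_n'\|
\leq\|\lambda\mu_n-\mu_n\|+\|\lambda\mu_n'-\mu_n'\|.
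\]
The probability that $(x,x')\in K\times K'$ is $p_n(x)p_n'(x')$. This gives (A2) and (A3).
\hfill$\Box$

\medskip

The next lemma uses the Gaussian walls of Robertson--Steger \cite{RS}. The idea of cutting a group along a Poisson process of walls appears in the work of Mukherjee--Recke \cite{MR}. We give the argument in the form that we need.

\begin{lem}\label{lem:onesided}
If $Q$ is Haagerup, then the left translation action of $Q$ on itself is admissible.
\end{lem}
\textbf{Proof.}
Let $\psi$ be a proper conditionally negative definite function on $Q$. Let $(\xi_q)_{q\in Q}$ be the centered Gaussian process with
\[
\xi_e=0,\qquad \mathbb{E}(\xi_q-\xi_{q'})^2=\psi(q^{-1}q').
\]
Let $m$ be the image of the product of the law of $\xi$ and Lebesgue measure under the map $(\xi,t)\mapsto(\xi_q+t)_{q\in Q}$. This is a $\sigma$-finite measure on $\R^Q$.

For $s\in Q$, the processes $(\xi_{s^{-1}q})_q$ and $(\xi_q-\xi_s)_q$ have the same law, and the term $-\xi_s$ can be absorbed in $t$. Hence $m$ is invariant under left translations. Moreover, the set of $y\in\R^Q$ for which exactly one of $y_e$ and $y_q$ is positive has measure
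\[
\mathbb{E}|\xi_q|=\sqrt{2\psi(q)/\pi}.
\]

Let $\Pi_n$ be a Poisson process on $\R^Q$ with intensity $m/n$. Declare $q$ and $q'$ to be equivalent if, for every $y\in\Pi_n$, we have $y_q>0$ exactly when $y_{q'}>0$. Let $K_s$ be the class of $s$, and let $\mu_n$ be the law of $K_e$. Then
\[
p_n(q)=\exp\left(-\frac1n\sqrt{2\psi(q)/\pi}\right),
\]
so (A2) and (A3) hold. By the invariance of $m$, the law of $K_s$ is $s\mu_n$. Since $K_s=K_e$ whenever $s\in K_e$, we get $\|s\mu_n-\mu_n\|\leq2(1-p_n(s))$. This proves (A1).
\hfill$\Box$

\begin{lem}\label{lem:twosided}
If $G$ has property PW, then the action $(a,b)\cdot x=axb^{-1}$ of $G\times G$ on $G$ is admissible.
\end{lem}
\textbf{Proof.}
Take $I$, $A$ and $\ell$ from the definition of property PW. Put $\Omega=\{0,1,*\}^I$, with the action $(g\omega)(i)=\omega(g^{-1}i)$. We say that $\omega,\omega'\in\Omega$ are \emph{compatible} if there is no $i\in I$ with $\{\omega(i),\omega'(i)\}=\{0,1\}$. This relation is invariant under the diagonal action of $G$. Define
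\[
K(\omega,\omega'):=\{x\in G\mid \omega\text{ and }x\omega'\text{ are compatible}\}.
\]
The elements $a\omega$ and $xb\omega'$ are compatible exactly when $\omega$ and $a^{-1}xb\omega'$ are. Therefore
\begin{equation}\label{eq:equiv}
K(a\omega,b\omega')=aK(\omega,\omega')b^{-1}.
\end{equation}

For $B\subset I$, let $\nu_n^B$ be the law of the following random element of $\Omega$. Select each $i\in I$ independently with probability $1/n$. Put $\omega(i)=1_B(i)$ if $i$ is selected, and $\omega(i)=*$ otherwise. Then $g\nu_n^A=\nu_n^{gA}$. If we use the same selection for $A$ and $gA$, the two outcomes agree unless a point of $A\triangle gA$ is selected. Hence
\[
\|g\nu_n^A-\nu_n^A\|\leq\frac{2\ell(g)}{n}.
\]

Let $\mu_n$ be the image of $\nu_n^A\otimes\nu_n^A$ under the Borel map $K$. By (\ref{eq:equiv}),
\[
\|(a,b)\mu_n-\mu_n\|\leq\frac{2(\ell(a)+\ell(b))}{n},
\]
which gives (A1).

For fixed $x\in G$, the elements $\omega$ and $x\omega'$ are independent, with laws $\nu_n^A$ and $\nu_n^{xA}$. They fail to be compatible exactly when some point of $A\triangle xA$ is selected in both. Thus
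\[
p_n(x)=(1-n^{-2})^{\ell(x)}.
\]
Now (A2) follows from the finiteness of $\ell$, and (A3) from its properness.
\hfill$\Box$

\medskip

\noindent
\textbf{Remark.}
The proof needs the two independent samples to select a common point with positive probability. A general Haagerup group has only a measured structure of walls, and two independent Poisson processes with non-atomic intensity have no point in common. This is the only reason for assuming property PW in Theorem \ref{thm:wreath}.

\section{Wreath products}\label{sec:wreath}

We first turn admissible sequences into positive definite functions. Then we show that the Haagerup property of $Q$ is necessary, and complete the proof of Theorem \ref{thm:wreath}.

\subsection{Construction of positive definite functions}

\begin{lem}\label{lem:criterion}
Let $H$ and $\Lambda$ be Haagerup groups. If the action of $\Lambda$ on $X$ is admissible, then $H\wr_X\Lambda$ is Haagerup.
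\end{lem}
\textbf{Proof.}
Put $W=H\wr_X\Lambda$, and let $(\mu_n)$ be an admissible sequence. Fix $n$. Choose a probability measure $m$ with respect to which all $\lambda\mu_n$ are absolutely continuous, and put $r_\lambda=(d(\lambda\mu_n)/dm)^{1/2}$.

For $f\in H^{(X)}$ and $K\subset X$, let $f_K\in H^{(X)}$ be equal to $e$ on $K$ and to $f$ outside $K$. Define unit vectors in $L^2(m;\ell^2(H^{(X)}))$ by
\[
\eta_{(f,\lambda)}(K)=r_\lambda(K)\,\delta_{f_K}.
\]
Then
\[
\langle\eta_{(f,\lambda)},\eta_{(f',\lambda')}\rangle
=\int_{\{K\,\mid\,\supp(f^{-1}f')\subset K\}}r_\lambda r_{\lambda'}\,dm .
\]
The measure $r_\lambda r_{\lambda'}\,dm$ does not depend on the choice of $m$. Consequently, its translate by $\lambda_0\in\Lambda$ is $r_{\lambda_0\lambda}r_{\lambda_0\lambda'}\,dm$. Multiplying both $(f,\lambda)$ and $(f',\lambda')$ on the left by $(f_0,\lambda_0)$ translates $\supp(f^{-1}f')$ by $\lambda_0$ as well. So the kernel above is left invariant, and
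\[
\alpha_n(f,\lambda):=\int_{\{K\,\mid\,\supp f\subset K\}}r_er_\lambda\,dm
\]
is a positive definite function on $W$ with $\alpha_n(e)=1$.

Since $r_er_\lambda\geq r_e^2-|r_e^2-r_\lambda^2|$, we have
\[
1\geq\alpha_n(f,\lambda)\geq1-\sum_{x\in\supp f}(1-p_n(x))-\|\lambda\mu_n-\mu_n\|.
\]
Thus $\alpha_n\to1$ pointwise. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:upper}
\alpha_n(f,\lambda)^2\leq p_n(x),\qquad x\in\supp f.
\end{equation}

Next take normalized positive definite functions $\varphi_n\in c_0(H)$ and $\chi_n\in c_0(\Lambda)$ which tend to $1$ pointwise, and put
\[
\beta_n(f,\lambda):=\chi_n(\lambda)\prod_{x\in X}\varphi_n(f(x)).
\]
The kernel associated with $\beta_n$ is $\chi_n(\lambda^{-1}\lambda')\prod_x\varphi_n(f(x)^{-1}f'(x))$. On each finite subset of $W$, this is a finite product of positive definite kernels. Hence $\beta_n$ is positive definite. Therefore $\alpha_n\beta_n$ is a normalized positive definite function, and it tends to $1$ pointwise.

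It remains to check that $\alpha_n\beta_n\in c_0(W)$. Suppose $|\alpha_n\beta_n(f,\lambda)|\geq\varepsilon>0$. Every factor has modulus at most $1$, so every factor has modulus at least $\varepsilon$. Thus $\lambda$ lies in the finite set $\{|\chi_n|\geq\varepsilon\}$, and $f$ takes its values in the finite set $\{|\varphi_n|\geq\varepsilon\}$. By (\ref{eq:upper}), $\supp f$ is contained in the finite set $\{p_n\geq\varepsilon^2\}$. There are only finitely many such pairs $(f,\lambda)$.
\hfill$\Box$

\subsection{Existence of radicals}

The following lemma is due to Chifan and Ioana \cite{CI}. We include a short proof based on their use of spectral measures.

\begin{lem}\label{lem:CI}
Let $Q$ be a quotient of a group $G$, and let $G$ act on $Q$ by left translations. If $H\neq\{e\}$ and $H\wr_QG$ is Haagerup, then $Q$ is Haagerup.
\end{lem}
\textbf{Proof.}
Passing to a subgroup, we may assume that $H$ is generated by one element $c\neq e$. Let $c_q\in H^{(Q)}$ take the value $c$ at $q$ and the value $e$ elsewhere. Let $Y$ be the Pontryagin dual of $H^{(Q)}$. The action of $G$ on $Y$ factors through $Q$.

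Take normalized positive definite functions $\varphi_n\in c_0(H\wr_QG)$ which tend to $1$ pointwise. We may assume that $|\varphi_n(c_e)|\geq3/4$ for all $n$. Let $(\pi_n,\xi_n)$ be the GNS pair of $\varphi_n$, and let $\nu_n$ be the spectral measure of $\xi_n$ on $Y$. The spectral measure of $\pi_n(g)\xi_n$ is $\bar g\nu_n$. Hence
\[
\|\bar g\nu_n-\nu_n\|\leq2\|\pi_n(g)\xi_n-\xi_n\|\longrightarrow0,\qquad g\in G.
\]
On the other hand, integration of the character $c_q$ gives
\[
\|q\nu_n-\nu_n\|\geq|\varphi_n(c_e)-\varphi_n(c_q)|.
\]
For fixed $n$, the right-hand side is at least $1/2$ outside a finite set $F_n\subset Q$.

Choose a probability measure $m$ on $Y$ dominating all $q\nu_n$, and put $s_q=(d(q\nu_n)/dm)^{1/2}$. As in the proof of Lemma \ref{lem:criterion}, the function $\kappa_n(q):=\langle s_e,s_q\rangle$ is positive definite on $Q$. We have
\[
2(1-\kappa_n(q))=\|s_q-s_e\|_2^2\leq\|q\nu_n-\nu_n\|,
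\]
so $\kappa_n\to1$ pointwise. We also have
\[
\|q\nu_n-\nu_n\|^2\leq\|s_q+s_e\|_2^2\,\|s_q-s_e\|_2^2\leq8(1-\kappa_n(q)),
\]
so $1-\kappa_n\geq1/32$ outside $F_n$.

After passing to a subsequence, the series $\psi=\sum_n(1-\kappa_n)$ converges at each point of $Q$. Its sum is conditionally negative definite. It is proper, because $\psi\geq k/32$ outside $F_1\cup\cdots\cup F_k$.
\hfill$\Box$

\medskip

\noindent
\textbf{Proof of Theorem \ref{thm:wreath}.}
Put
\[
N_1=H^{(X)}\rtimes(G\times\{e\}),\qquad N_2=H^{(X)}\rtimes(\{e\}\times G).
\]
These are normal subgroups of $W$ with $N_1N_2=W$ and $N_1\cap N_2=H^{(X)}$.

The group $G\times\{e\}$ acts on $X=G\times Q$ by left translations in the first coordinate, and trivially in the second. This action is admissible by Lemmas \ref{lem:product} and \ref{lem:onesided}. Hence $N_1$ is Haagerup by Lemma \ref{lem:criterion}. The involution $(x,q)\mapsto(x^{-1},\bar xq)$ of $X$ interchanges the actions of $(a,b)$ and $(b,a)$. So $N_2$ is isomorphic to $N_1$, and is Haagerup too. By $(*)$, conditions (1) and (2) are equivalent.

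Suppose (3) holds. The action of $G\times G$ on $G$ is admissible by Lemma \ref{lem:twosided}. Its action on $Q$ is admissible by Lemma \ref{lem:onesided} and Lemma \ref{lem:product}(2). Hence the action on $X$ is admissible by Lemma \ref{lem:product}(3), and Lemma \ref{lem:criterion} gives (2).

Suppose (2) holds. The diagonal copy of $G$ in $G\times G$ preserves $\{e\}\times Q\subset X$, and acts on it by left translations. Thus $H\wr_QG$ is a subgroup of $W$, and Lemma \ref{lem:CI} gives (3).
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AMS}
Y. Antol\'{\i}n, A. Minasyan and A. Sisto,
\emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications},
Groups Geom. Dyn. \textbf{10} (2016), 1149--1210.

\bibitem{CCJJV}
P.-A. Cherix, M. Cowling, P. Jolissaint, P. Julg and A. Valette,
\emph{Groups with the Haagerup property},
Progr. Math. \textbf{197}, Birkh\"auser, 2001.

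\bibitem{CI}
I. Chifan and A. Ioana,
\emph{On relative property (T) and Haagerup's property},
Trans. Amer. Math. Soc. \textbf{363} (2011), 6407--6420.

\bibitem{Co}
Y. Cornulier,
\emph{Group actions with commensurated subsets, wallings and cubings},
arXiv:1302.5982.

\bibitem{CSV}
Y. Cornulier, Y. Stalder and A. Valette,
\emph{Proper actions of wreath products and generalizations},
Trans. Amer. Math. Soc. \textbf{364} (2012), 3159--3184.

\bibitem{DGO}
F. Dahmani, V. Guirardel and D. Osin,
\emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces},
Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

\bibitem{De}
T. Delzant,
\emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques},
Duke Math. J. \textbf{83} (1996), 661--682.

\bibitem{Ha}
U. Haagerup,
\emph{An example of a nonnuclear C$^*$-algebra, which has the metric approximation property},
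Invent. Math. \textbf{50} (1978/79), 279--293.

\bibitem{Hu}
M. Hull,
\emph{Small cancellation in acylindrically hyperbolic groups},
Groups Geom. Dyn. \textbf{10} (2016), 1077--1119.

\bibitem{JS}
Y. Jiang and A. Skalski,
\emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property},
Groups Geom. Dyn. \textbf{15} (2021), 849--892; arXiv:1903.08190.

\bibitem{MR}
C. Mukherjee and K. Recke,
\emph{Haagerup property and group-invariant percolation},
preprint, 2023.

\bibitem{Os}
D. Osin,
\emph{Acylindrically hyperbolic groups},
Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{RS}
G. Robertson and T. Steger,
\emph{Negative definite kernels and a dynamical characterization of property (T) for countable groups},
Ergodic Theory Dynam. Systems \textbf{18} (1998), 247--253.

\bibitem{Va}
A. Valette,
\emph{Maximal Haagerup subgroups in $\Z^{n+1}\rtimes_{\rho_n}GL_2(\Z)$},
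arXiv:2303.06450.

\end{thebibliography}

\end{document}
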